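\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of sub-Gaussian tails for triangles in $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wolfovitz's theorem that the triangle
count of a sparse random graph has sub-Gaussian tails. The proof adds one
triangle to $G(n,p)$ and bounds the effect in terms of the maximum degree. It
shows that a deviation from the mean of at least $\lambda$ standard deviations
has probability at most $e^{-c\lambda^2}$ whenever $n^{-1}\ln n\le p\le 1/2$
and $2\le\lambda\le(np)^{1/2}$, a range that contains the original one.
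\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=G(n,p)$ be the binomial random graph and let $X$ be its number of
triangles. Write $\mu=\E[X]$ and $\sigma^2=\var(X)$. We are concerned with the
following question of Vu~\cite{Vu01,Vu02}.

\begin{question}
In what range of $p$ and $\lambda$ can one guarantee, with an absolute constant
$c>0$, that
\begin{equation}\label{eq:q}
\Pr[\,|X-\mu|\ge\lambda\sigma\,]\le e^{-c\lambda^2}\,?
\end{equation}
\end{question}

Ruci\'nski~\cite{Ru88} proved that $X$ is asymptotically normal when
$np\to\infty$ and $p\le1/2$. For the lower tail, a sub-Gaussian bound follows
from Janson's inequality~\cite{Ja90}, so the difficulty lies in the upper tail.
Vu~\cite{Vu01,Vu02} established~\eqref{eq:q} in ranges with $p$ above
$n^{-1/2}$. Boucheron, Lugosi and Massart~\cite{BLM03} studied the upper tail by
the entropy method, and Kannan~\cite{Ka09} treated sparse graphs by a moment
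inequality. Wolfovitz~\cite[Theorem~1.2]{Wo09} proved~\eqref{eq:q} under the
assumptions
\begin{equation}\label{eq:W}
\begin{gathered}
n^{-1}(\ln n)^{10}\le p\le n^{-1/2}(\ln n)^{-10},\\
\lambda=\omega(\ln n),\qquad
\lambda\le\min\{(np)^{1/2},\,n^{-3/4}p^{-3/2},\,n^{1/6}\}.
\end{gathered}
\end{equation}
His proof thins $K_n$ down to $G(n,p)$ in logarithmically many rounds and
controls three statistics in each round, using the inequalities of McDiarmid and
Chernoff. Bounds of this type for other subgraphs were later given by
Wolfovitz~\cite{Wo12} and Warnke~\cite{Wa20}. For $p\gg n^{-1/2}(\ln n)^{1/2}$,
Alvarado, de Oliveira and Griffiths~\cite{AOG23} determined the order of the
logarithm of the upper tail for essentially all deviations.

The purpose of this note is to give a simpler proof of Wolfovitz's theorem. The
statement we obtain includes the whole range~\eqref{eq:W}.

\begin{theorem}\label{thm:main}
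If $n^{-1}\ln n\le p\le1/2$ and $2\le\lambda\le(np)^{1/2}$, then~\eqref{eq:q}
holds with $c=10^{-6}$.
\end{theorem}

The proof, in Section~\ref{sec:proof}, handles both tails at once. It works in
$G(n,p)$ itself, and its only exceptional event is that some degree exceeds
$8np$. The only tools are the inequalities of Markov and Chebyshev and the
identity derived next.

\subsection{The size-bias identity}

Put $S:=X-\mu$. For a triangle $T$ of $K_n$, let $D_T\ge0$ be the number of
triangles that are in $G\cup T$ but not in $G$. The conditional law of $G$ given
$T\subseteq G$ is the unconditional law of $G\cup T$. Hence
$\E[\mathbf 1[T\subseteq G]f(S)]=p^3\,\E[f(S+D_T)]$ for every
$f:\mathbb R\to\mathbb R$. Summing over all $\binom n3$ triangles $T$ and
subtracting $\mu\,\E[f(S)]$ gives
\begin{equation}\label{eq:id}
\E[Sf(S)]=\E\Big[p^3\sum_T\big(f(S+D_T)-f(S)\big)\Big].
\end{equation}

This is the standard size-bias identity of Stein's method, where piecewise
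linear choices of $f$, like ours below, are also common (see~\cite{CGS11}).
Ghosh and Goldstein~\cite{GG11} used size biasing to prove concentration. The
idea of deriving a one-step inequality for the tail and iterating it is taken
from Arratia and Baxendale~\cite{AB15}, who treat bounded increments. Unbounded
increments are treated by Cook, Goldstein and Johnson~\cite{CGJ18} and by
Barbour, Ross and Wen~\cite{BRW18}. Setting aside degrees larger than a constant
times $np$ is familiar from work on large deviations of $X$, such as
Chatterjee's~\cite{Ch12}. What we add is the observation that this one degree
bound suffices for~\eqref{eq:q}: it makes every $D_T$ of order at most $np$, and
it makes $p^3\sum_TD_T$ of order at most $\sigma^2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $p$ and $\lambda$ be as in the theorem. Put $d:=np$ and
$Q(t):=\Pr[|S|\ge t]$. The hypotheses give $d\ge4$, $n\ge8$ and $n\le e^d$; in
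particular, $\mu=\binom n3p^3\ge d^3/10$. Each triangle shares an edge with
$3(n-3)$ others and is independent of each remaining one, so
\begin{equation}\label{eq:var}
\sigma^2=\mu\big(1-p^3+3(n-3)p^2(1-p)\big)
\ge\frac{\mu(1+np^2)}2\ge\frac{d^3}{25}\ge1 .
\end{equation}
The theorem follows by iterating a single inequality.

\begin{lemma}\label{lem}
If $s\ge h\ge25d$, then
\[
sh\,Q(s+h)\le400\sigma^2\,Q(s-h)+e^{-d}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda\le1000$, then Chebyshev's inequality gives
$Q(\lambda\sigma)\le1/4\le e^{-c\lambda^2}$. Otherwise set
\[
k:=\lfloor(\lambda/500)^2\rfloor,\qquad h:=125\sigma/\sqrt k .
\]
Then $c\lambda^2\le k\le d$, and so $h\ge25d$ by~\eqref{eq:var}. We claim that
\[
Q\big(2(k+i)h\big)\le e^{-i}\qquad\text{for }i=0,1,\dots,k.
\]
This is trivial for $i=0$. Given the claim for some $i<k$, apply
Lemma~\ref{lem} with $s=(2k+2i+1)h$. Since $sh\ge2kh^2\ge10^4\sigma^2$,
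$\sigma\ge1$ and $i\le d$, we get
\[
Q\big(2(k+i+1)h\big)\le\frac{400\sigma^2e^{-i}+e^{-d}}{10^4\sigma^2}
\le\frac{401}{10^4}\,e^{-i}\le e^{-i-1}.
\]
This proves the claim. As $4kh=500\sqrt k\,\sigma\le\lambda\sigma$, the case
$i=k$ gives $Q(\lambda\sigma)\le e^{-k}\le e^{-c\lambda^2}$.
\end{proof}

We now prove Lemma~\ref{lem}. Let $\Delta$ denote the maximum degree of $G$.

\medskip\noindent
{\bf Adding a triangle.} For every outcome of $G$,
\begin{equation}\label{eq:D}
\max_TD_T\le1+3\Delta\qquad\text{and}\qquad
p^3\sum_TD_T\le\mu\Big(1+\frac{3\Delta^2}n\Big).
\end{equation}
To see this, let $Y_{uv}\le\Delta$ be the number of common neighbours in $G$ of
the distinct vertices $u$ and $v$. A triangle counted by $D_T$ is either $T$
itself, or consists of one edge $uv$ of $T$ and two edges of $G$. Thus
$D_T\le1+\sum_{uv\in T}Y_{uv}$, which gives the first bound. Moreover, the
average of $Y_{uv}$ over all pairs $uv$ is
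\[
\binom n2^{-1}\sum_w\binom{\deg(w)}2\le\frac{\Delta(\Delta-1)}{n-1}
\le\frac{\Delta^2}n .
\]
All pairs lie in equally many triangles $T$, so the average of $D_T$ is at most
$1+3\Delta^2/n$. This is the second bound.

\medskip\noindent
{\bf Applying the identity.} Take $f(x):=\sgn(x)\max\{|x|-s,0\}$. This function
is $1$-Lipschitz and vanishes on $[-s,s]$. Also, $xf(x)$ is nonnegative
everywhere and is at least $sh$ when $|x|\ge s+h$. So by~\eqref{eq:id},
\[
sh\,Q(s+h)\le\E[R],\qquad\text{where}\quad
R:=p^3\sum_T\big(f(S+D_T)-f(S)\big)\le p^3\sum_TD_T .
\]
We bound $R$ using~\eqref{eq:D}.
\begin{itemize}
\item If $\Delta\le8d$ and $|S|<s-h$, then $D_T\le25d\le h$ for all $T$. Hence
$S$ and all the $S+D_T$ lie in $[-s,s]$, and $R=0$.
\item If $\Delta\le8d$ and $|S|\ge s-h$, then
$R\le\mu(1+192np^2)\le400\sigma^2$ by~\eqref{eq:var}.
\item If $\Delta>8d$, then still $R\le\mu(1+3n)\le n^4$.
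\end{itemize}
Therefore
\[
sh\,Q(s+h)\le400\sigma^2\,Q(s-h)+n^4\Pr[\Delta>8d].
\]
Finally, every vertex $w$ has $\E[e^{\deg(w)}]=(1+(e-1)p)^{n-1}\le e^{2d}$. By
Markov's inequality, the union bound and $n\le e^d$, the last term above is at
most $n^5e^{-6d}\le e^{-d}$. This proves Lemma~\ref{lem}. \qed

\section{Concluding remarks}

Wolfovitz~\cite{Wo09} closed with two questions: whether~\eqref{eq:q} holds at
$p=n^{-1/2}$ for some $\lambda\to\infty$, and whether it holds for
$\lambda=\sqrt{\ln n}$ when $p$ is as in~\eqref{eq:W}. Theorem~\ref{thm:main}
shows that the answer to both is yes. At $p=n^{-1/2}$ it allows any
$2\le\lambda\le n^{1/4}$.

The restriction $\lambda\le(np)^{1/2}$ entered the iteration twice. It made the
step $h$ at least as large as the bound $25np$ on the effect of adding a
triangle, and it made the error $e^{-np}$ negligible. We do not claim that this
restriction is optimal, and for $p\gg n^{-1/2}(\ln n)^{1/2}$ the Gaussian range
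is known to extend further~\cite{AOG23}. It would be interesting to know whether
an equally short argument can reach the end of that range.

\begin{thebibliography}{99}

\bibitem{AOG23} J.~D. Alvarado, L.~G. de Oliveira and S.~Griffiths,
\emph{Moderate deviations of triangle counts in sparse Erd\H{o}s--R\'enyi random
graphs $G(n,m)$ and $G(n,p)$}, arXiv:2305.04326.

\bibitem{AB15} R.~Arratia and P.~Baxendale, \emph{Bounded size bias coupling: a
Gamma function bound, and universal Dickman-function behavior}, Probab. Theory
Related Fields 162 (2015), 411--429.

\bibitem{BRW18} A.~D. Barbour, N.~Ross and Y.~Wen, \emph{Central moment
inequalities using Stein's method}, arXiv:1802.10225.

\bibitem{BLM03} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration
inequalities using the entropy method}, Ann. Probab. 31 (2003), 1583--1614.

\bibitem{Ch12} S.~Chatterjee, \emph{The missing log in large deviations for
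triangle counts}, Random Structures Algorithms 40 (2012), 437--451.

\bibitem{CGS11} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao, \emph{Normal
Approximation by Stein's Method}, Springer, 2011.

\bibitem{CGJ18} N.~Cook, L.~Goldstein and T.~Johnson, \emph{Size biased
couplings and the spectral gap for random regular graphs}, Ann. Probab. 46
(2018), 72--125.

\bibitem{GG11} S.~Ghosh and L.~Goldstein, \emph{Concentration of measures via
size-biased couplings}, Probab. Theory Related Fields 149 (2011), 271--278.

\bibitem{Ja90} S.~Janson, \emph{Poisson approximation for large deviations},
Random Structures Algorithms 1 (1990), 221--229.

\bibitem{Ka09} R.~Kannan, \emph{A new probability inequality using typical
moments and concentration results}, Proc. 50th FOCS (2009); arXiv:0809.2477.

\bibitem{Ru88} A.~Ruci\'nski, \emph{When are small subgraphs of a random graph
normally distributed?}, Probab. Theory Related Fields 78 (1988), 1--10.

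\bibitem{Vu01} V.~H. Vu, \emph{A large deviation result on the number of small
subgraphs of a random graph}, Combin. Probab. Comput. 10 (2001), 79--94.

\bibitem{Vu02} V.~H. Vu, \emph{Concentration of non-Lipschitz functions and
applications}, Random Structures Algorithms 20 (2002), 262--316.

\bibitem{Wa20} L.~Warnke, \emph{On the missing log in upper tail estimates},
arXiv:1612.08561.

\bibitem{Wo09} G.~Wolfovitz, \emph{Sub-Gaussian tails for the number of
triangles in $G(n,p)$}, arXiv:0909.2403.

\bibitem{Wo12} G.~Wolfovitz, \emph{A concentration result with application to
subgraph count}, arXiv:0912.3868.

\end{thebibliography}

\end{document}
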